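\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Lau}{Lau}
\DeclareMathOperator{\Disp}{Disp}
\DeclareMathOperator{\BT}{BT}
\DeclareMathOperator{\HHom}{\underline{Hom}}
\DeclareMathOperator{\EEnd}{\underline{End}}
\DeclareMathOperator{\AAut}{\underline{Aut}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BG}{\mathbb{G}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\hW}{\hat W^{(F^n)}}
\newcommand{\BBT}{\overline{\mathscr{BT}}}
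\newcommand{\iso}{\xrightarrow{\ \sim\ }}

\begin{document}

\title{The Lau group scheme via functoriality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of E.~Lau, the stack of $n$-truncated Barsotti-Tate groups in characteristic $p$ is a gerbe over the stack of $n$-truncated displays. V.~Drinfeld computed the band of this gerbe. We give a shorter proof of his result.

The points of a truncated Barsotti-Tate group and of its Cartier dual are homomorphisms, so the display functor can be applied to them. This yields a formula for the required isomorphism, and the gerbe property itself supplies the nondegeneracy needed to verify it.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime, let $n\ge 1$, and let $0\le d'\le d$. All base rings are $\BF_p$-algebras.

For a group scheme $H$, we write $H^{(F^n)}$ for the kernel of the $n$-th iterate of Frobenius. Cartier duality is denoted by $H\mapsto H^*$. As in \cite{D}, we call $H$ \emph{$n$-smooth of rank $r$} if, Zariski-locally on the base, its underlying pointed scheme is isomorphic to $\alpha_{p^n}^r$.

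\subsection{Lau's gerbe}
In \cite[\S 4]{L13} Lau defined an additive functor $\Phi$ from $n$-truncated Barsotti-Tate groups ($\BT_n$ groups) to $n$-truncated displays. It commutes with base change and preserves height and dimension. Fixing the height $d$ and the dimension $d'$, one obtains a morphism of $\BF_p$-stacks $\phi_n:\BBT_n^{d,d'}\to\Disp_n^{d,d'}$. For a $\BT_n$ group $G$, put
\[
\AAut^o G:=\Ker\bigl(\AAut G\to\AAut\Phi(G)\bigr).
\]
Our starting point is the same as that of \cite{D}, namely \cite[Thms.~A, B and Rem.~4.8]{L13}.

\begin{thm}[Lau]\label{t:Lau}
(i) The morphism $\phi_n$ is an fppf gerbe: every $n$-truncated display is locally of the form $\Phi(G)$, and every isomorphism $\Phi(G_1)\iso\Phi(G_2)$ locally comes from an isomorphism $G_1\iso G_2$. The group schemes $\AAut^oG$ are commutative, infinitesimal, finite and locally free. Hence they descend to a group scheme $\Lau_n^{d,d'}$ over $\Disp_n^{d,d'}$.

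(ii) $F^n$ kills $\Lau_n^{d,d'}$, and the order of this group scheme is $p^{nd'(d-d')}$.
\end{thm}

Part (i) defines the object to be computed. Part (ii) is an easy supplement, see \S\ref{ss:ordinary}.

\subsection{Drinfeld's theorem}
We give a new proof of the main result of \cite{D} (Theorems 4.2.2 and 9.1.5 there). In its statement, $\sP^t$ is the dual of a truncated display $\sP$, $s(\sP)$ is the underlying semidisplay, and $\fZ$ is Zink's functor. These notions are recalled in \S\ref{s:recollections}.

\begin{thm}[Drinfeld]\label{t:main}
(i) For every $\BT_n$ group $G$ one has $\AAut^oG=(\AAut G)^{(F^n)}$.

(ii) If $\sP$ is the universal truncated display on $\Disp_n^{d,d'}$, there is a canonical isomorphism
\[
\fZ\bigl(s(\sP)\otimes s(\sP^t)\bigr)\iso\Lau_n^{d,d'}.
\]
In particular, $\Lau_n^{d,d'}$ is $n$-smooth of rank $d'(d-d')$.
\end{thm}

\subsection{The idea of the proof}
Let $\sP=\Phi(G)$ and $\bone=\Phi(\mu_{p^n})$. A point $h$ of $G^*$ is a homomorphism $G\to\mu_{p^n}$, and a point $g$ of $G$ is a homomorphism $\BZ/p^n\to G$. They give morphisms $\Phi(h):\sP\to\bone$ and $\Phi(g)^t:\sP^t\to\bone$. The tensor product of these is a character of $Z:=\fZ(s(\sP)\otimes s(\sP^t))$. So we can define $\theta:Z\to\EEnd G$ by
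\[
h(\theta(z)g)=\langle z,\ \Phi(h)\otimes\Phi(g)^t\rangle .
\]
The isomorphism of Theorem~\ref{t:main} is $z\mapsto 1+\theta(z)$. To check this, we apply the gerbe property to $G\times\mu_{p^n}$ and $G\times\BZ/p^n$. It shows that locally \emph{every} morphism $\sP\to\bone$ or $\sP^t\to\bone$ arises as above. It follows that $\theta$ is bijective on tangent spaces, and a count of orders finishes the proof.

\subsection{Relation to earlier work}

\subsubsection{The known proofs}
The argument of \cite{D} passes through the groups $A=G^{(F^n)}$ and $B=(G^*)^{(F^n)}$. It has four steps.
\begin{itemize}
\item[(a)] $\AAut^oG$ is identified with $\HHom(B^*,A)^{(F^n)}$. This uses exact sequences due to Messing, a reduction to $n=1$, and the classification of group schemes of height $1$.
\item[(b)] $A$ is identified with $\fZ(s(\sP))$ by \cite[Lemma~3.12]{LZ}. That lemma is a truncated form of the comparison between crystalline Dieudonn\'e theory and Cartier theory \cite[Thm.~E]{L13}.
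\item[(c)] To treat $B$, one shows that $\Phi$ commutes with duality. This rests on the crystalline duality theorem of \cite{BBM}.
\item[(d)] The value of $\fZ$ on a tensor product is computed, with a second reduction to $n=1$.
\end{itemize}
Below, (b) and (c) are replaced by the formal Lemma~\ref{l:epi}, and (a) and (d) by one tangent space computation that works for all $n$. We invoke none of the results listed in (a)--(d). The descriptions of $A$ and $B$ become consequences of the proof.

Lau \cite{L25} has determined the band for the stacks attached to an arbitrary $1$-bounded pair $(G,\mu)$. His method uses $A_{\rm cris}$ of quasiregular semiperfect rings, sheared Witt vectors, and the work of Gardner and Madapusi. We do not consider that generalization.

\subsubsection{What is borrowed}
Nothing in \S\ref{s:recollections} is new. Lemma~\ref{l:coordinates} and the method of its proof are due to Zink \cite[Thm.~81]{Z}, and the truncated form is \cite[Prop.~3.11]{LZ}. Semidisplays, their tensor product, and Lemma~\ref{l:dual} come from \cite{D}. So does the plan of multiplying functionals, comparing Lie algebras, and counting orders. We prove what we need of this material.

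The effect of $\Phi$ on $\HHom$-schemes is studied in \cite{L13,LZ}, and the matrix trick in Lemma~\ref{l:epi} appears in \cite[\S 2.2]{L13}. Applying a Dieudonn\'e functor to points, viewed as homomorphisms, is a familiar device. For instance, Hoff and Lau \cite{HL} use it for sheared displays; they also introduce a dual version of the truncated Zink functor. Our contribution is the observation that this device, combined with the gerbe property, suffices to compute the band.

\subsection{Organization}
\S\ref{s:recollections} contains the definitions and two lemmas on Zink's functor. Theorem~\ref{t:main} is proved in \S\ref{s:proof}. In \S\ref{s:complements} we deduce the remaining descriptions of $\Lau_n^{d,d'}$ given in \cite[Thm.~4.4.2]{D}.

\section{Recollections on semidisplays and Zink's functor}\label{s:recollections}

\subsection{Semidisplays}

\subsubsection{Notation}
We regard $F$ and $V$ as endomorphisms of both $W(R)$ and $W_n(R)$. They satisfy
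\begin{equation}\label{e:Witt}
FV=VF=p,\qquad a\cdot V(b)=V(F(a)\,b).
\end{equation}
Let $I$ and $J$ be the image and the kernel of $V$ on $W_n(R)$. The $0$-th component of a Witt vector $b$ is denoted by $b_0$.

\subsubsection{Definition}\label{sss:semidisplay}
An ($n$-truncated) \emph{semidisplay} $\sP$ over $R$ consists of a finite projective $W_n(R)$-module $P$, a submodule $Q\supset IP$ such that $P/Q$ is projective over $R$, and $F$-semilinear maps $F:P\to P$ and $F_1:Q\to P/JP$, subject to
\begin{equation}\label{e:axioms}
F_1(V(b)x)\equiv bF(x)\bmod JP,\qquad F(y)=pF_1(y)
\end{equation}
for $b\in W_n(R)$, $x\in P$, $y\in Q$. The \emph{dimension} of $\sP$ is the rank of $P/Q$.

Since $I$ is nilpotent, we can write $P=T\oplus L$ with $Q=IT\oplus L$. This is called a \emph{normal decomposition}. The modules $T$ and $L$ are free if $R$ is local, and in general they become free Zariski-locally on $R$.

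\subsubsection{Tensor product}\label{sss:tensor}
The semidisplay $\sP\otimes\sP'$ consists of the module $P\otimes P'$, the submodule $Q\otimes P'+P\otimes Q'$, the operator $F\otimes F$, and the operator $F_1$ given by
\[
F_1(y\otimes x')=F_1y\otimes Fx',\qquad F_1(x\otimes y')=Fx\otimes F_1y'\qquad(y\in Q,\ y'\in Q').
\]
To construct $F_1$, write the submodule as $(IT\otimes T')\oplus(L\otimes P')\oplus(T\otimes L')$. Use the first formula on the first two summands and the second formula on the third. By \eqref{e:axioms}, both formulas give $pF_1y\otimes F_1y'$ on $y\otimes y'$, and both give $bFx\otimes Fx'$ on $V(b)x\otimes x'$. So both hold in general, and so does \eqref{e:axioms}.

Note that $T\otimes T'$ is the first term of a normal decomposition of $\sP\otimes\sP'$.

\subsection{Zink's functor}

\subsubsection{Definition}
Let $\hat W(R)\subset W(R)$ be the ideal of Witt vectors whose components are nilpotent and almost all zero. By \eqref{e:Witt}, $\hW(R)$ is a $W_n(R)$-module, and $J$ kills $F(\hW(R))$.

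Let $\sP$ be a semidisplay over $R$, and let $R'$ be an $R$-algebra. The group $\fZ(\sP)(R')$ is the quotient of $M(R'):=\hW(R')\otimes_{W_n(R)}P$ by the relations
\begin{equation}\label{e:relations}
V(a)\otimes x=a\otimes Fx,\qquad a\otimes y=F(a)\otimes F_1y ,
\end{equation}
where $a\in\hW(R')$, $x\in P$, $y\in Q$. This is the cokernel of \cite[\S 7.1]{D}, written out in terms of generators and relations.

\subsubsection{Remark}\label{sss:fewer}
It is enough to impose the first relation for generators $x$ of $T$ and the second for generators $y$ of $L$. Indeed, by \eqref{e:Witt} and semilinearity, each relation persists when $x$ or $y$ is multiplied by a scalar. The remaining cases, $x\in L$ and $y=V(b)t$ with $t\in T$, then follow from \eqref{e:axioms}:
\begin{gather*}
V(a)\otimes x=pa\otimes F_1x=a\otimes Fx,\\
a\otimes y=V(bF(a))\otimes t=bF(a)\otimes Ft=F(a)\otimes F_1y.
\end{gather*}
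In particular, $\fZ$ commutes with base change.

\begin{lem}\label{l:coordinates}
(i) Suppose that $T$ and $L$ are free, and let $t_1,\dots,t_r$ be a basis of $T$. Then
\[
\alpha_{p^n}^r\to\fZ(\sP),\qquad(\xi_i)\mapsto\sum[\xi_i]\otimes t_i
\]
is an isomorphism of set-valued functors.

(ii) For any $\sP$ of dimension $r$, the functor $\fZ(\sP)$ is an $n$-smooth group scheme of rank $r$.
\end{lem}

\begin{proof}
(i) Let $(l_j)$ be a basis of $L$. Each $w\in M(R')$ can be written uniquely as
\[
w=\sum([\xi_i]+Va_i)\otimes t_i+\sum b_j\otimes l_j,\qquad \xi_i\in\alpha_{p^n}(R'),\quad a_i,b_j\in\hW(R').
\]
Put $\psi(w):=\sum a_i\otimes Ft_i+\sum Fb_j\otimes F_1l_j$. Then
\[
w-\psi(w)=\sum[\xi_i]\otimes t_i+\rho(a,b),
\]
where $\rho$ is additive. By \S\ref{sss:fewer}, the image of $\rho$ is the kernel of $M(R')\to\fZ(\sP)(R')$. So it suffices to show that the (non-additive) map $1-\psi$ is bijective.

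The group $M(R')$ is the filtered union of the $\psi$-stable subgroups $M(N):=\hat W(N)\otimes P$, where $N$ runs over the nilpotent ideals contained in $\alpha_{p^n}(R')$. We treat $M(N)$ by induction on the nilpotence order of $N$, the case $N=0$ being trivial.

Let $\fa$ be the last nonzero power of $N$. Since $\fa N=0$, an element of $\hat W(\fa)$ is added to an element of $\hat W(N)$ componentwise. Therefore
\[
\psi(w+c)=\psi(w)+\psi(c)\qquad\text{for }w\in M(N),\ c\in M(\fa).
\]
On $\hat W(\fa)$ one has $F=0$ and $b\cdot V^i[\xi]=V^i[b_0^{p^i}\xi]$. So on $M(\fa)$ the map $\psi$ lowers the index of the last nonzero Witt component. It is thus locally nilpotent, and $1-\psi$ is bijective on $M(\fa)$. By induction, $1-\psi$ is bijective on $M(N)/M(\fa)=M(N/\fa)$. Hence it is bijective on $M(N)$.

(ii) Adding to $\sP$ a semidisplay with $F=F_1=0$, we can make $T$ and $L$ free. So $\fZ(\sP)$ is a direct factor of an affine group scheme, and is therefore a scheme. Now apply (i) Zariski-locally.
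\end{proof}

\subsection{The Cartier dual of $\fZ(\sP)$}

\subsubsection{Duality for Witt vectors}\label{sss:Cartier}
Let $E:\hat W\to\BG_m$ be the character that takes a Witt vector to the product of the Artin--Hasse exponentials of its components. One has $E\circ V=E$, and $E([\xi])=1+\xi$ if $\xi^2=0$. By \eqref{e:Witt},
\begin{equation}\label{e:adjoint}
E(V(a)\,b)=E(aF(b)),\qquad E(F(a)\,b)=E(aV(b)).
\end{equation}
It is classical that the pairing $E(ab)$ makes $W$ and $\hat W$ Cartier dual to each other over $\BF_p$, see \cite[Ch.~V, \S 4.5]{DG}. Since $F^n$ is dual to $V^n$, the same pairing gives $W_n\iso\HHom(\hW,\BG_m)$.

\subsubsection{The group $D(\sP)$}\label{sss:D}
Let $D(\sP)(R')$ be the group of $W_n(R)$-linear maps $\eta:P\to W_n(R')$ such that
\begin{equation}\label{e:eta}
F(\eta(x))=\eta(Fx),\qquad \eta(y)=V(\eta(F_1y))\qquad(x\in P,\ y\in Q).
\end{equation}
The product $(\eta\otimes\eta')(x\otimes x'):=\eta(x)\eta'(x')$ defines a bi-additive map
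\[
D(\sP)\times D(\sP')\to D(\sP\otimes\sP').
\]
Indeed, the first condition in \eqref{e:eta} is clear. The second follows from the identity $\eta(y)\eta'(x')=V(\eta(F_1y)\,\eta'(Fx'))$ and the symmetric one.

\begin{lem}\label{l:dual}
(i) The pairing $\langle a\otimes x,\eta\rangle:=E(a\,\eta(x))$ identifies $D(\sP)$ with $\fZ(\sP)^*$.

(ii) Let $T$, $L$, $t_i$ be as in Lemma~\ref{l:coordinates}(i), and let $R[\delta]$ be the ring of dual numbers. Then the points $[\delta]\otimes t_i$ form a basis of $\Lie\fZ(\sP)$, one has
\begin{equation}\label{e:tangent}
\langle[\delta]\otimes x,\eta\rangle=1+\delta\,\eta(x)_0\qquad(x\in P),
\end{equation}
and the functions $\eta\mapsto\eta(t_i)_0$ form a basis of $\Hom(D(\sP),\BG_a)$.
\end{lem}

\begin{proof}
(i) By \S\ref{sss:Cartier}, a character of $\hW\otimes P$ over $R'$ has the form $a\otimes x\mapsto E(a\,\eta(x))$ for a unique linear map $\eta:P\to W_n(R')$. By \eqref{e:adjoint}, it respects the relations \eqref{e:relations} if and only if $\eta$ satisfies \eqref{e:eta}.

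(ii) The first assertion follows from Lemma~\ref{l:coordinates}(i), and the second from $[\delta]\cdot b=[\delta b_0]$. For any commutative finite locally free group scheme $H$, one has $\Lie H=\Hom(H^*,\BG_a)$: a tangent vector is a character of $H^*$ of the form $1+\delta\lambda$. So the third assertion follows from the first two.
\end{proof}

\subsection{Truncated displays}

\subsubsection{What we use}
Let $I_{n+1}:=\Ker(W_{n+1}(R)\to R)$. An $n$-truncated display over $R$ consists of $W_n(R)$-modules $P$ and $\tilde Q$, linear maps $\iota:\tilde Q\to P$ and $\varepsilon:I_{n+1}\otimes P\to\tilde Q$, and semilinear maps $F:P\to P$ and $F_1:\tilde Q\to P$. The axioms are listed in \cite[Def.~3.4]{L13}; one of them is
\begin{equation}\label{e:epsilon}
F_1(\varepsilon(V(b)\otimes x))=bF(x).
\end{equation}
The semidisplay $s(\sP)$ is obtained by taking $Q:=\iota(\tilde Q)$ and reducing $F_1$ modulo $JP$. From now on we omit $s$ from the notation in $\fZ(\sP)$, $D(\sP)$ and $\sP\otimes\sP'$.

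For the duality $\sP\mapsto\sP^t$, see \cite[Rem.~4.4]{L13} or \cite[\S 10.8.1]{D}. It is an additive contravariant involution that commutes with base change and replaces the dimension $d'$ by $d-d'$.

\subsubsection{The displays $\bone$ and $\bone^t$}
The display $\bone$ has $P=W_n(R)$ with its usual Frobenius, $\tilde Q=I_{n+1}$, and $F_1=V^{-1}$. Its dual $\bone^t$ has $P=\tilde Q=W_n(R)$, with $F_1$ the usual Frobenius. Over $\BF_p$ these are the truncations of the covariant Dieudonn\'e modules of $\mu_{p^\infty}$ and $\mathbb{Q}_p/\BZ_p$. By base change,
\begin{equation}\label{e:values}
\Phi(\mu_{p^n})=\bone,\qquad\Phi(\BZ/p^n)=\bone^t.
\end{equation}

For every truncated display $\sP$ one has
\begin{equation}\label{e:D is Hom}
\HHom(\sP,\bone)=D(\sP).
\end{equation}
Indeed, a morphism $\sP\to\bone$ is a pair of linear maps $\eta:P\to W_n(R)$ and $\eta_1:\tilde Q\to I_{n+1}$ compatible with the four structure maps. Compatibility with $F_1$ means that $\eta_1$ is the linear map $V\eta F_1$. Compatibility with $F$ and $\iota$ is then \eqref{e:eta}, and compatibility with $\varepsilon$ follows by \eqref{e:epsilon}.

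\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

It costs nothing to work with two groups. Let $G_1,G_2$ be $\BT_n$ groups over $R$, and put
\[
\sP_1:=\Phi(G_1),\qquad\sP_2:=\Phi(G_2),\qquad Z:=\fZ(\sP_2\otimes\sP_1^t).
\]

\subsection{Points as homomorphisms}
We have $G_2^*=\HHom(G_2,\mu_{p^n})$ and $G_1=\HHom(\BZ/p^n,G_1)$. So \eqref{e:values} and \eqref{e:D is Hom} give homomorphisms of group schemes
\[
u:G_2^*\to D(\sP_2),\quad h\mapsto\Phi(h);\qquad\quad v:G_1\to D(\sP_1^t),\quad g\mapsto\Phi(g)^t.
\]

\begin{lem}\label{l:epi}
The maps $u$ and $v$ are epimorphisms of fppf sheaves.
\end{lem}

\begin{proof}
It suffices to show that for any $\BT_n$ groups $X$ and $Y$, a morphism $f:\Phi(X)\to\Phi(Y)$ locally comes from a homomorphism $X\to Y$. By Theorem~\ref{t:Lau}(i), the automorphism $\left(\begin{smallmatrix}1&0\\ f&1\end{smallmatrix}\right)$ of $\Phi(X\times Y)$ locally lifts to an automorphism of $X\times Y$. The lower left entry of the lift is a lift of $f$.
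\end{proof}

\subsection{The homomorphism $\theta$}
By Cartier duality, a point $f$ of $\HHom(G_1,G_2)$ is the same as a bimultiplicative map $G_2^*\times G_1\to\BG_m$, namely $(h,g)\mapsto h(f(g))$. Using \S\ref{sss:D} and Lemma~\ref{l:dual}(i), define a homomorphism
\begin{equation}\label{e:theta}
\theta:Z\to\HHom(G_1,G_2),\qquad\theta(z)(h,g):=\langle z,\ u(h)\otimes v(g)\rangle .
\end{equation}
It commutes with base change and is functorial in $G_1$ and $G_2$.

\begin{prop}\label{p:key}
The map $\theta$ is an isomorphism of $Z$ onto $H:=\HHom(G_1,G_2)^{(F^n)}$.
\end{prop}

\begin{proof}
Since $Z$ is $n$-smooth, it is killed by $F^n$. So $\theta$ takes values in $H$.

\emph{Step 1: if $R$ is a field, then $\Lie\theta$ is bijective.}
A tangent vector to $H$ at zero is a bimultiplicative map of the form $1+\delta\beta$. Here $\beta\in\cO(G_2^*)\otimes\cO(G_1)$ is any function additive in each variable. Over a field, this says that
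\[
\Lie H=\Hom(G_2^*,\BG_a)\otimes\Hom(G_1,\BG_a).
\]
The two factors are $\Lie G_2$ and $\Lie G_1^*$, so their dimensions are those of $\sP_2$ and $\sP_1^t$.

Choose normal decompositions of $\sP_2$ and $\sP_1^t$, and let $(t_i)$ and $(t'_j)$ be bases of their first terms. Consider the additive functions
\[
\lambda_i(h):=u(h)(t_i)_0,\qquad\lambda'_j(g):=v(g)(t'_j)_0 .
\]
By Lemmas~\ref{l:dual}(ii) and \ref{l:epi}, each of the two families is the pullback of a linearly independent family along an epimorphism. So each is linearly independent, and by the dimension count they are bases of the two factors.

The vectors $[\delta]\otimes t_i\otimes t'_j$ form a basis of $\Lie Z$. By \eqref{e:tangent},
\[
\theta([\delta]\otimes t_i\otimes t'_j)(h,g)=1+\delta\,\lambda_i(h)\lambda'_j(g).
\]
Thus $\Lie\theta$ takes a basis to a basis.

\emph{Step 2: the general case.}
We may assume that $R$ is local, with residue field $k$. By Lemma~\ref{l:coordinates},
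\[
\cO(Z)=R[\xi_1,\dots,\xi_r]/(\xi_1^{p^n},\dots,\xi_r^{p^n}).
\]
The scheme $H$ is affine of finite type, and every element $c$ of its augmentation ideal $\fc$ satisfies $c^{p^n}=0$. So $\fc$ is finitely generated and nilpotent.

By Step~1, the space $(\fc/\fc^2)\otimes k$ has dimension $r$. Lift a basis to $c_1,\dots,c_r\in\fc$. By Nakayama's lemma these elements generate $\fc/\fc^2$, so they generate the algebra $\cO(H)$. By Step~1 again, the same reasoning shows that the elements $\theta^*c_i$ generate $\cO(Z)$. We obtain surjections
\[
\cO(Z)\xrightarrow{\ \xi_i\mapsto c_i\ }\cO(H)\xrightarrow{\ \theta^*\ }\cO(Z).
\]
Their composite is a surjective endomorphism of a free $R$-module of finite rank, so it is bijective. Hence both maps are bijective.
\end{proof}

\subsection{End of the proof}
Let $G_1=G_2=G$ have height $d$ and dimension $d'$. By Proposition~\ref{p:key} and Lemma~\ref{l:coordinates}, the group $H=(\EEnd G)^{(F^n)}\simeq Z$ is $n$-smooth of rank $d'(d-d')$.

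\subsubsection{Proof of Theorem~\ref{t:main}(i)}
If $f$ is a point of $H$, then $1+f$ is the identity on geometric fibers, so it is an automorphism. Thus $f\mapsto1+f$ is an isomorphism of schemes $H\iso(\AAut G)^{(F^n)}$. In particular, $(\AAut G)^{(F^n)}$ is finite locally free of order $p^{nd'(d-d')}$. By Theorem~\ref{t:Lau}(ii), it contains $\AAut^oG$ as a finite locally free subgroup of the same order. So the two are equal. \qed

\subsubsection{Proof of Theorem~\ref{t:main}(ii)}
We now have an isomorphism of schemes $1+\theta:Z\iso\AAut^oG$. To see that it is a homomorphism, we need $ff'=0$ for any two points $f,f'$ of $H$. By part (i), $\Phi(f)=\Phi(f')=0$. So the matrices $\left(\begin{smallmatrix}1&f\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\f'&1\end{smallmatrix}\right)$ lie in the commutative group $\AAut^o(G\times G)$. Comparing the upper left entries of their two products gives $ff'=0$.

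It remains to descend to $\Disp_n^{d,d'}$. Given a truncated display $\sP$, choose fppf-locally a group $G$ and an isomorphism $\Phi(G)\simeq\sP$. Then $1+\theta$ identifies $\fZ(\sP\otimes\sP^t)$ with the value of $\Lau_n^{d,d'}$ at $\sP$. Any two choices are locally isomorphic by Theorem~\ref{t:Lau}(i), and $\theta$ is functorial. So these identifications do not depend on the choice, and they glue. \qed

\section{Complements}\label{s:complements}

\subsection{The Frobenius kernels of $G$ and $G^*$}\label{ss:A and B}
Let $\sP=\Phi(G)$. Apply Proposition~\ref{p:key} to the pairs $(\BZ/p^n,G)$ and $(G,\mu_{p^n})$. Since $\bone$ is a unit for the tensor product, we get
\[
\mathcal A:=\fZ(\sP)\iso G^{(F^n)},\qquad\mathcal B:=\fZ(\sP^t)\iso(G^*)^{(F^n)}.
\]
The first is an isomorphism as in \cite[Lemma~3.12]{LZ}. Together they show that both Frobenius kernels are $n$-smooth and descend to $\Disp_n^{d,d'}$.

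\subsection{Other descriptions of $\Lau_n^{d,d'}$}
By \eqref{e:theta}, $\theta$ factors through the group of bimultiplicative maps on $\mathcal A^*\times\mathcal B^*$, which is $\HHom(\mathcal B^*,\mathcal A)$. This group embeds into $\EEnd G$ by Lemma~\ref{l:epi}. So Proposition~\ref{p:key} gives
\[
\Lau_n^{d,d'}\simeq\HHom(\mathcal B^*,\mathcal A)^{(F^n)}.
\]

For any semidisplay $\sP$, Lemma~\ref{l:dual}(ii) identifies $P/Q$ with $\Lie\fZ(\sP)=\Hom(D(\sP),\BG_a)$. The operator $F$ corresponds to the $p$-th power operation, because $\eta(Fx)_0=\eta(x)_0^p$. By \S\ref{sss:tensor}, we get an isomorphism of restricted Lie algebras
\[
\Lie(\Lau_n^{d,d'})\simeq\Lie\mathcal A\otimes\Lie\mathcal B .
\]
Together with \S\ref{ss:A and B}, this proves all three parts of \cite[Thm.~4.4.2]{D}.

\subsection{A remark on Theorem~\ref{t:Lau}(ii)}\label{ss:ordinary}
For completeness, we recall why this part of Lau's theorem follows from part (i). The stack $\Disp_n^{d,d'}$ is a quotient of the smooth connected scheme $GL(d,W_n)$ by a smooth group. So the gerbe $\BBT_n^{d,d'}$ over it is reduced and irreducible, and the open locus of ordinary groups is dense. Since $\AAut^oG$ is finite locally free, it suffices to consider $G=\mu_{p^n}^{d'}\times(\BZ/p^n)^{d-d'}$ over a field.

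In that case the identity component of $\AAut G$ is
\[
1+\HHom\bigl((\BZ/p^n)^{d-d'},\mu_{p^n}^{d'}\bigr)\simeq\mu_{p^n}^{d'(d-d')}.
\]
It contains $\AAut^oG$, which is infinitesimal. It is contained in $\AAut^oG$ because $\HHom(\bone^t,\bone)=\fZ(\bone^t)^*=0$, the display $\bone^t$ having dimension $0$.

\begin{thebibliography}{BBM}

\bibitem[BBM]{BBM}
P.~Berthelot, L.~Breen, and W.~Messing, \emph{Th\'eorie de Dieudonn\'e cristalline II}, Lecture Notes in Math. {\bf 930}, Springer-Verlag, 1982.

\bibitem[DG]{DG}
M.~Demazure and P.~Gabriel, \emph{Groupes alg\'ebriques. Tome I}, North-Holland, Amsterdam, 1970.

\bibitem[D]{D}
V.~Drinfeld, \emph{On the Lau group scheme}, arXiv:2307.06194.

\bibitem[HL]{HL}
M.~Hoff and E.~Lau, \emph{Sheared displays and $p$-divisible groups}, arXiv:2601.12565.

\bibitem[L13]{L13}
E.~Lau, \emph{Smoothness of the truncated display functor}, J. Amer. Math. Soc. {\bf 26} (2013), no.~1, 129--165.

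\bibitem[L25]{L25}
E.~Lau, \emph{The Shimurian BT stack is a gerbe over truncated displays}, arXiv:2510.23207.

\bibitem[LZ]{LZ}
E.~Lau and Th.~Zink, \emph{Truncated Barsotti-Tate groups and displays}, J. Inst. Math. Jussieu {\bf 17} (2018), no.~3, 541--581.

\bibitem[Z]{Z}
Th.~Zink, \emph{The display of a formal $p$-divisible group}, Ast\'erisque {\bf 278} (2002), 127--248.

\end{thebibliography}

\end{document}
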